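\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\k{\kappa}
\def\d{\delta}
\def\l{\lambda}
\def\ve{\varepsilon}
\def\vi{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CR{\mathcal R}
\def\CD{\mathcal D}
\def\CF{\mathcal F}
\def\CW{\mathcal W}
\def\one{\mathbf 1}

\begin{document}

\title[Ces\`aro means in the full range of $p$]
{Ces\`aro means in weighted $L^p$ space on the unit sphere: the full range of $p$ for all reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Dunkl weight of an arbitrary finite reflection group on $S^d$, $d\ge2$, we determine the orders $\d$ for which the Ces\`aro $(C,\d)$ means converge in the weighted $L^p$ space. The result is unconditional in a range of $p$ strictly larger than that of Dai and Xu. For the remaining $p$ it uses the Fourier restriction estimate in $\RR^d$, which has recently been announced in every dimension and which cannot be dispensed with. The ball and the simplex are treated as well.
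\end{abstract}

\maketitle

\section{Introduction}

If the Ces\`aro $(C,\d)$ means of spherical harmonic expansions on $S^d\subset\RR^{d+1}$ converge in $L^p$, $p\ne2$, then $\d>\max\{d|\frac1p-\frac12|-\frac12,0\}$ (\cite{BC}). Sogge \cite{So} proved the converse for $|\frac1p-\frac12|\ge\frac1{d+1}$, and for all $p$ when $d=2$. Here and below $d\ge2$.

We study the same problem for the weight $h_\k^2$, where
\begin{equation}\label{weight}
h_\k(x)=\prod_{v\in\CR_+}|\la x,v\ra|^{\k_v},\qquad \k_v\ge0.
\end{equation}
Here $\CR_+$ is the positive part of a root system $\CR\subset S^d$, which need not span $\RR^{d+1}$, and $\k$ is invariant under the reflection group $G$ of $\CR$. Put
\begin{gather*}
\gamma_\k=\max_{x\in S^d}\sum_{v\in\CR_+,\ v\perp x}\k_v,\qquad \sigma_\k=\tfrac{d-1}2+\gamma_\k,\\
\d_\k(p)=\max\{(2\sigma_\k+1)|\tfrac1p-\tfrac12|-\tfrac12,\,0\}.
\end{gather*}
For every $G$, Xu \cite{X} proved convergence when $\d>\frac{d-1}2+\sum_{v\in\CR_+}\k_v$. For $G=\ZZ_2^{d+1}$, where $h_\k=\prod|x_i|^{\k_i}$ and $\gamma_\k=\sum\k_i-\min\k_i$, Li and Xu \cite{LX} identified $\sigma_\k$ as the critical index in the uniform norm. For the same group, Dai and Xu \cite[Theorem 3.1]{DX} proved convergence in $L^p(h_\k^2;S^d)$ under the sharp condition $\d>\d_\k(p)$, provided that
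\begin{equation}\label{old}
|\tfrac1p-\tfrac12|\ge\frac1{2\sigma_\k+2}=\frac1{2\gamma_\k+d+1}.
\end{equation}

Our aim is to remove both \eqref{old} and the condition on the group. With no further assumption, we prove the sharp result for every $G$ in the larger range
\begin{equation}\label{new}
|\tfrac1p-\tfrac12|\ge\frac1{4\gamma_\k+\lfloor 3d/2\rfloor+1}.
\end{equation}
We then prove it for all $p$ from the restriction estimate for the ordinary sphere in $\RR^d$: for $q=\frac{2d}{d-1}$, all $\ve>0$ and all $\Lambda\ge1$,
\begin{equation}\tag{$\mathrm R_d$}\label{Rd}
\Bigl\|\int_{S^{d-1}}e^{i\la x,\xi\ra}g(\xi)\,d\omega(\xi)\Bigr\|_{L^q(|x|\le\Lambda)}\le c_\ve\Lambda^\ve\|g\|_{L^q(S^{d-1})}.
\end{equation}
This is the local form of Stein's restriction conjecture, and it is classical for $d=2$. For $d=3$ it follows from OpenAI's theorem \cite{O} by the factorization argument of \cite{Bo}. For every $d\ge3$ it is contained in Chung's \cite[Theorem 1.1 and Section 3]{Ch}, where this part of the result is attributed to work of OpenAI on local smoothing. These are recent preprints whose proofs we have not verified, so \eqref{Rd} is stated as a hypothesis wherever it is used. With them, the problem is solved for all $d$, $G$, $\k$ and $p$. The full result in dimension $d$ is in fact equivalent to \eqref{Rd}; see Remark \ref{converse}.

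The range \eqref{old} comes from $(L^p,L^2)$ estimates of projection operators, and the condition on $G$ from an explicit formula for their kernels. We use neither. We write each dyadic piece of the Ces\`aro operator as a rapidly convergent sum of oscillatory integral operators on the unweighted sphere, composed with multiplications and elements of $G$. The weight is then handled by interpolating an unweighted $L^q$ estimate with weighted $L^2$ estimates, one for each reflecting hyperplane. For \eqref{new}, the $L^q$ estimate is that of Guth, Hickman and Iliopoulou \cite{GHI}, who also pointed out its application to the case $\k=0$; see \cite{DGGZ} for later work on the unweighted operators. The optimal $L^q$ estimate is derived here from \eqref{Rd}.

Section 2 collects background, and Section 3 states the results. The Dunkl kernel is studied in Section 4 and the unweighted operators in Section 5. The theorems on Ces\`aro means are proved in Section 6 for the sphere, and in Section 7 for the ball and the simplex.

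\section{Preliminary}

\subsection{$h$-spherical harmonics}
Our references are \cite{DuX,R2}. Let $\sigma_v$ be the reflection in $v^\perp$, and let $|\k|=\sum_{v\in\CR_+}\k_v$ and $\l_\k=\frac{d-1}2+|\k|$. The Dunkl operators
$$
\CD_\xi f(x)=\partial_\xi f(x)+\sum_{v\in\CR_+}\k_v\la v,\xi\ra\frac{f(x)-f(\sigma_vx)}{\la x,v\ra}
$$
are skew-symmetric in $L^2(h_\k^2dx)$. They obey the Leibniz rule when one factor is $G$-invariant. By \cite{R1}, the intertwining operator has the form $V_\k f(x)=\int f\,d\nu_x$, where $\nu_x$ is a probability measure on the convex hull of the orbit $Gx$.

The Dunkl kernel $E(x,y)=V_\k[e^{\la\cdot,y\ra}](x)$ is symmetric and satisfies
$$
E(wx,wy)=E(x,y)\ \ (w\in G),\qquad E(tx,y)=E(x,ty),\qquad \CD_\xi E(\cdot,y)=\la\xi,y\ra E(\cdot,y).
$$
The Dunkl transform $\CF f(\zeta)=c\int f(x)E(-ix,\zeta)h_\k^2(x)dx$ is unitary and preserves the Schwartz class. On radial functions it is a Hankel transform. The Gaussian formula for $E$ and the heat kernel bound of \cite{ADH} on the diagonal give
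\begin{equation}\label{heat}
\int|E(ix,y)|^2e^{-|x|^2/2}h_\k^2(x)\,dx=c\,e^{-|y|^2}E(y,y)\le c\,h_\k(y)^{-2}.
\end{equation}

Let $\|\cdot\|_{\k,p}$ be the norm of $L^p(h_\k^2;S^d)$ for the probability measure $a_\k h_\k^2d\omega$. For $p=\infty$ this space is understood to be $C(S^d)$. The convolution
$$
f*_\k g(x)=a_\k\int_{S^d}f(y)V_\k[g(\la\cdot,y\ra)](x)h_\k^2(y)\,d\omega(y)
$$
has a symmetric kernel and satisfies Young's inequality
\begin{equation}\label{young}
\|f*_\k g\|_{\k,p}\le c\|f\|_{\k,p}\int_{-1}^1|g(t)|(1-t^2)^{\l_\k-\frac12}dt.
\end{equation}
Write $\operatorname{proj}_j$ for the projection onto the $h$-harmonics of degree $j$. These form the eigenspace of the spherical $h$-Laplacian $\Delta_{h,0}$ with eigenvalue $-j(j+2\l_\k)$. The Ces\`aro means are
$$
S_n^\d(h_\k^2;f)=\sum_{j=0}^n\frac{A_{n-j}^\d}{A_n^\d}\operatorname{proj}_jf=f*_\k k_n^{\d,\l_\k-1/2},\qquad A_n^\d=\binom{n+\d}n.
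$$
Here $k_n^{\d,\beta}(t)$ is the value at $(1,t)$ of the $(C,\d)$ kernel for the normalized Jacobi weight $w_\beta(t)=c(1-t)^{\l_\k-1/2}(1+t)^\beta$.

\subsection{Orthogonal expansions on the ball and on the simplex}
Let $G=\ZZ_2^{d+1}$. On the unit ball $B^d$ and the simplex $T^d$ of $\RR^d$ we use the weights
$$
W_\k^B=(1-|x|^2)^{\k_{d+1}-\frac12}\prod_{i=1}^d|x_i|^{2\k_i},\qquad
W_\k^T=\Bigl(1-\sum_{i=1}^dx_i\Bigr)^{\k_{d+1}-\frac12}\prod_{i=1}^dx_i^{\k_i-\frac12}.
$$
Lift $f$ to $S^d$ by $F(x)=f(x_1,\dots,x_d)$ and by $F(x)=f(x_1^2,\dots,x_d^2)$, respectively. This identifies the weighted $L^p$ spaces with the subspaces of $L^p(h_\k^2;S^d)$ of functions even in $x_{d+1}$, respectively in every variable. The Ces\`aro means $S_n^\d(W_\k^B;f)$ lift to $S_n^\d(h_\k^2;F)$, and $S_n^\d(W_\k^T;f)$ lift to
\begin{equation}\label{simplex}
\sum_{j=0}^n\frac{A_{n-j}^\d}{A_n^\d}\operatorname{proj}_{2j}F=F*_\k k_n^{\d,-1/2}(2t^2-1);
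\end{equation}
see \cite[Section 2]{DX}.

\subsection{Some estimates}
We write $A\lessapprox B$ if $A\le c_\ve\Lambda^\ve B$ for every $\ve>0$, where $\Lambda$ is the large parameter in use ($R$, $M$ or $\l$). The exponent $N$ in an error term can be taken arbitrarily large. Functions depending on parameters are \emph{uniformly smooth} if they and each of their derivatives are bounded independently of the parameters. Each estimate below uses only finitely many of these bounds.

For fixed $a,b\ge-\frac12$, we have (\cite[(7.32.5), (4.1.3)]{Sz})
\begin{equation}\label{jacobi}
|P_n^{(a,b)}(\cos\theta)|\le c\,n^a(1+n\theta)^{-a-\frac12},\qquad 0\le\theta\le2.
\end{equation}
The next lemma is from \cite[Section 3]{LX} and rests on \cite[Section 9.41]{Sz}. Its remainder is an absolutely convergent combination of Ces\`aro kernels of high order.

\begin{lem}\label{LX}
For $\d>0$ and $\beta\in\{-\frac12,\l_\k-\frac12\}$ there is an integer $J$ such that
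$$
k_n^{\d,\beta}=\sum_{j=0}^Jb_{j,n}P_n^{(\l_\k+\frac12+\d+j,\,\beta)}+\rho_n,
$$
where $|b_{j,n}|\le c\,n^{\l_\k+\frac12-\d-j}$ and $\|\rho_n\|_{L^1(w_\beta)}\le c$.
\end{lem}

\begin{lem}\label{remez}
Let $X_\mu=\{x\in S^d:|\la x,v\ra|\ge c_0/\mu\text{ for all }v\in\CR\}$. If $c_0>0$ is small enough, then $\|Q\|_{\k,p}\le c\|Q\one_{X_n}\|_{\k,p}$ for all polynomials $Q$ of degree at most $n$ and $1\le p\le\infty$.
\end{lem}

\begin{proof}
The weight $h_\k^2$ is doubling. Take the caps of radius $c_1/n$ about a maximal $c_1/n$-separated set, with $c_1$ small. By the Marcinkiewicz--Zygmund inequality of \cite{D}, $\|Q\|_{\k,p}^p\le c\sum_B\min_B|Q|^p\int_Bh_\k^2d\omega$, the sum being over these caps. Each of them contains a cap of comparable radius, hence of comparable weight, that lies in $X_n$. For $p=\infty$, use Bernstein's inequality instead.
\end{proof}

\section{Main Results}

\subsection{$h$-harmonic expansions}
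Let $h_\k$ be any weight \eqref{weight}.

\begin{thm}\label{main}
Let $1\le p\le\infty$ and $\d>\d_\k(p)$. Suppose that either $p$ satisfies \eqref{new} or \eqref{Rd} holds. Then
\begin{equation}\label{bounded}
\sup_n\|S_n^\d(h_\k^2;f)\|_{\k,p}\le c\|f\|_{\k,p},
\end{equation}
and $S_n^\d(h_\k^2;f)\to f$ in norm for every $f\in L^p(h_\k^2;S^d)$.
\end{thm}

\begin{thm}\label{necessary}
Let $1\le p\le\infty$, $p\ne2$, and $0\le\d\le\d_\k(p)$. Then $S_n^\d(h_\k^2;f)$ is unbounded in norm for some $f\in L^p(h_\k^2;S^d)$.
\end{thm}

Thus, given \eqref{Rd}, the means of order $\d\ge0$ converge for $p\ne2$ \emph{if and only if} $\d>\d_\k(p)$. For $G=\ZZ_2^{d+1}$ and $\d>0$, Theorem \ref{necessary} is \cite[Theorem 3.2]{DX}.

Theorem \ref{main} follows from two results on the unweighted operators
\begin{equation}\label{T}
Tf(x)=\int_{S^d}e^{-i\mu d(x,y)}a\bigl(d(x,y)/r\bigr)f(y)\,d\omega(y),\qquad 0<r\le1,\quad R:=\mu r\ge1.
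\end{equation}
Here $d(x,y)$ is the geodesic distance, and $a$ is uniformly smooth and supported in $[\frac12,2]$. The estimate of interest is
\begin{equation}\label{CS}
\|Tf\|_{L^q(S^d)}\lessapprox r^dR^{-d/q}\|f\|_{L^q(S^d)}.
\end{equation}

\begin{thm}\label{osc}
Estimate \eqref{CS} holds if $\frac{2q}{q-2}=\lfloor3d/2\rfloor+1$. Under \eqref{Rd} it holds for $q=\frac{2d}{d-1}$.
\end{thm}

\begin{thm}\label{transfer}
Suppose that \eqref{CS} holds for some $q\in[\frac{2d}{d-1},\infty)$. Then \eqref{bounded} holds whenever $\d>\d_\k(p)$ and
\begin{equation}\label{range}
|\tfrac1p-\tfrac12|\ge\alpha_0:=\Bigl(4\gamma_\k+\frac{2q}{q-2}\Bigr)^{-1}.
\end{equation}
\end{thm}

\subsection{Orthogonal expansions on the ball and on the simplex}

\begin{thm}\label{BT}
Let $\Omega=B$ or $\Omega=T$, and $\gamma_\k=\sum\k_i-\min\k_i$. Theorems \ref{main} and \ref{necessary} hold for $S_n^\d(W_\k^\Omega;f)$ in $L^p(W_\k^\Omega;\Omega^d)$.
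\end{thm}

\section{Local estimate of the Dunkl kernel}

In this section the root system lies in $\RR^D$, with $D$ arbitrary, and it may be empty.

\subsection{Frequency localization}

\begin{lem}\label{loc}
Let $U$ be a bounded $G$-invariant open set, and let $\chi\in C_c^\infty(U)$ be $G$-invariant. Let $\xi_1,\dots,\xi_J\in\RR^D$, and suppose that $u_1,\dots,u_J\in C^\infty(U)$ satisfy
$$
(\CD_{e_l}-i\la\xi_j,e_l\ra)u_j=\sum_kc_{jkl}u_k,\qquad 1\le l\le D,
$$
with uniformly smooth $c_{jkl}$. Put $\varrho(\zeta)=1+\operatorname{dist}(\zeta,\bigcup_jG\xi_j)$. Then for every $N$, uniformly in the $\xi_j$,
$$
\sum_j\|\varrho^N\CF(\chi u_j)\|_{L^2(h_\k^2)}\le c_N\sum_j\|u_j\|_{L^2(h_\k^2;U)}.
$$
\end{lem}

\begin{proof}
Mollify $\varrho$ by a radial bump. The result is comparable to $\varrho$, smooth, invariant, at least $1$, and has gradient at most $1$; we still call it $\varrho$. Write $\|f\|_{(N)}=\|\varrho^N\CF f\|_{L^2(h_\k^2)}$.

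For a Schwartz function $f$ and $a\in\RR^D$, the function $F_t=\CF(e^{it\la a,\cdot\ra}f)$ satisfies $\partial_tF_t=-\CD_aF_t$. Put $W=(|a|+\varrho)^{2N}$. Skew-symmetry and the Leibniz rule give
$$
\frac d{dt}\int W|F_t|^2h_\k^2=\int(\partial_aW)|F_t|^2h_\k^2\le2N\int W|F_t|^2h_\k^2.
$$
Hence $\|e^{i\la a,\cdot\ra}f\|_{(N)}\le e^N(1+|a|)^N\|f\|_{(N)}$. By ordinary Fourier inversion, multiplication by a uniformly smooth function of fixed compact support is bounded for $\|\cdot\|_{(N)}$.

Choose an invariant $\tilde\chi\in C_c^\infty(U)$ equal to $1$ on the support of $\chi$. Then
$$
(\CD_{e_l}-i\la\xi_j,e_l\ra)(\chi u_j)=(\partial_l\chi)\tilde\chi u_j+\sum_k\chi c_{jkl}\tilde\chi u_k.
$$
The left side has transform $i\la\zeta-\xi_j,e_l\ra\CF(\chi u_j)$, and $\varrho(\zeta)\le c(1+|\zeta-\xi_j|)$. Therefore $\|\chi u_j\|_{(N+1)}\le c\sum_k\|\tilde\chi u_k\|_{(N)}$. Induction on $N$, starting from Plancherel's theorem, finishes the proof.
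\end{proof}

\begin{cor}\label{split}
In Lemma \ref{loc}, let $\CR=\emptyset$ and $|u_j|\le c$. Then $\chi u_k=\sum_je^{i\la\xi_j,\cdot\ra}b_{jk}$ with uniformly smooth $b_{jk}$.
\end{cor}

\begin{proof}
Let $Z_j$ be the set of $\zeta$ whose nearest point among $\xi_1,\dots,\xi_J$ is $\xi_j$, ties going to the least index. Put $b_{jk}(x)=(2\pi)^{-D}\int_{Z_j}e^{i\la\zeta-\xi_j,x\ra}\widehat{\chi u_k}(\zeta)\,d\zeta$. Since $\varrho\sim1+|\zeta-\xi_j|$ on $Z_j$, the lemma and the Cauchy--Schwarz inequality bound every derivative.
\end{proof}

\subsection{Decomposition of the kernel}
Put $\Phi(x,y)=h_\k(x)h_\k(y)E(ix,y)$. The next bound is due to Chang, Li, Wen and Wu \cite[Proposition 1.2]{CLWW}. We include a short proof based on Lemma \ref{loc}.

\begin{lem}\label{uniform}
$|\Phi(x,y)|\le c$ for all $x,y\in\RR^D$.
\end{lem}

\begin{proof}
We use induction on the rank of $\CR$; rank zero is trivial. The variables orthogonal to $\CR$ contribute a unimodular factor, so we may assume that $\CR$ spans $\RR^D$. Since $\Phi(tx,y)=\Phi(x,ty)$, it suffices to consider $x$ near a fixed unit vector $x_0$.

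The system $\CR'=\CR\cap x_0^\perp$ has smaller rank; we mark its objects by a prime. Let $U$ be a small ball about $x_0$, so that $h_\k\sim h_\k'$ on $U$. The functions $u_w(x)=E(ix,wy)$, $w\in G$, satisfy
$$
(\CD_\xi'-i\la wy,\xi\ra)u_w=-\sum_{v\in\CR_+\setminus\CR'}\k_v\frac{\la v,\xi\ra}{\la v,x\ra}(u_w-u_{\sigma_vw}).
$$
The coefficients are smooth on $\overline U$, so Lemma \ref{loc} applies to $\CR'$. Take $\chi=1$ near $x_0$ and $N>D$. The inversion formula, the induction hypothesis and \eqref{heat} give
\begin{align*}
h_\k'|\chi u_w|&\le c\int|\CF'(\chi u_w)|h_\k'\,d\zeta\le c\|\varrho^{-N}\|_{L^2(d\zeta)}\|\varrho^N\CF'(\chi u_w)\|_{L^2(h_\k'^2)}\\
&\le c\sum_{w'}\|u_{w'}\|_{L^2(h_\k^2;U)}\le c\,h_\k(y)^{-1}.\qedhere
\end{align*}
\end{proof}

Fix a chamber, and let $\CR_+$ be the roots that are positive on it. Complete its simple roots $v_1,\dots,v_l$ to a basis by vectors orthogonal to $\CR$, and let $\varpi_1,\dots,\varpi_D$ be the dual basis. For positive numbers $L_1,\dots,L_D$, put $Lz=\sum L_iz_i\varpi_i$.

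\begin{prop}\label{box}
Let $Z$ be a compact subset of $(0,\infty)^l\times\RR^{D-l}$. Then
$$
\Phi(Lz,y)=\sum_{w\in G}e^{i\la Lz,wy\ra}b_w(z,y),\qquad z\in Z,\quad y\in\RR^D,
$$
where $b_w$ is measurable in $y$ and smooth in $z\in\RR^D$, uniformly in $y$ and $L$.
\end{prop}

\begin{proof}
As in \cite{RJ}, the functions $\Phi_w(x)=\Phi(x,wy)$ satisfy a first order system in the chamber:
$$
(\partial_\xi-i\la wy,\xi\ra)\Phi_w=\sum_{v\in\CR_+}\k_v\frac{\la v,\xi\ra}{\la v,x\ra}\Phi_{\sigma_vw}.
$$
Write $v=\sum_{j\le l}n_jv_j$, with $n_j\ge0$. For $x=Lz$ and $\xi=L_i\varpi_i$, the quotient is $n_iL_i/\sum_jn_jL_jz_j$ if $i\le l$, and $0$ otherwise. It is smooth near $Z$, uniformly in $L$. Lemma \ref{uniform} and Corollary \ref{split} now apply, and the formula in the proof of the corollary is measurable in $y$.
\end{proof}

\section{Boundedness of oscillatory integral operators}

This section proves Theorem \ref{osc}. Put $m=d-1$, and let $t\in\RR$ and $x,y\in\RR^m$.

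\subsection{Reduction to a model phase}
Let $\phi_0=\la x,y\ra-t|y|^2/2$, let $0<\eta<\frac14$, and let $\l$ be large. We consider real phases $\phi=\phi_0+\phi_1$ on $[-2,2]^{2m+1}$ such that
\begin{equation}\label{phase}
(\partial_t+y\cdot\nabla_x)\nabla_y\phi=0,\qquad \l^{2\eta}\phi_1\text{ is uniformly smooth}.
\end{equation}
An \emph{amplitude} is a measurable function $A$, supported in $[-1,1]^{2m+1}$ and uniformly smooth in $(t,x)$. Put
$$
U_Af(t,x)=\int e^{i\l\phi(t,x,y)}A(t,x,y)f(y)\,dy.
$$

\begin{lem}\label{model}
Suppose that for every $\eta$, all phases \eqref{phase} and all amplitudes that are uniformly smooth in $(t,x,y)$,
\begin{equation}\label{U}
\|U_Af\|_q\lessapprox\l^{-d/q}\|f\|_q.
\end{equation}
Then \eqref{CS} holds.
\end{lem}

\begin{proof}
We may assume that $R$ is large. Put $\vartheta=R^{-\eta}$, and cover $S^d$ with bounded overlap by caps of radius $c_1\vartheta r$, where $c_1$ is small. The kernel of $T$ connects each cap with $O(\vartheta^{-d})$ others. Since $\eta$ is arbitrary, fixed powers of $\vartheta$ may be lost. It therefore suffices to estimate $T$ between two such caps.

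Place the midpoint of their centres at the north pole, and use the chart $\Pi(X)=(rX,1)/\sqrt{1+r^2|X|^2}$, $X\in\RR^d$. Geodesics are straight lines in this chart. After a rotation the centres are $\Pi(\pm\ell,0)$, with $\frac15\le\ell\le\frac74$. Off the diagonal, $\Psi=r^{-1}d(\Pi X,\Pi Y)$ is smooth in $(r,X,Y)$ up to $r=0$, where it equals $|X-Y|$. The change of variables gives the factor $r^d$ in \eqref{CS}.

Write $Y=(s,y)$. By Minkowski's inequality we may freeze $s$, which is close to $-\ell$. Replace $X=(X_1,X')$ by
$$
t=\frac{10}{X_1-s}-\frac{10}{\ell-s},\qquad x=\frac{10X'}{X_1-s}.
$$
These are uniformly smooth coordinates for $|t|\le2$ and bounded $x$. The rays from $Y$ become the lines $x-ty=\text{const}$. The gradient $\nabla_Y\Psi$ is constant along each such ray, so $\nabla_y\Psi=\Gamma(x-ty,y)$ for a smooth $\Gamma$.

The map $\Gamma$ is equivariant under $O(m)$. Hence $\Gamma(z,y)=\beta_1z+\beta_2y+O(|z|^3+|y|^3)$ with scalars $\beta_1,\beta_2$. The mixed Hessian of the distance is nondegenerate in the directions normal to the geodesic, so $|\beta_1|\sim1$ by compactness. Integration in $y$ gives
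$$
\tilde\Psi:=\Psi(t,x,y)-\Psi(t,x,0)-\beta_2|y|^2/2=\beta_1\phi_0+O(|x|^4+|y|^4).
$$
The subtracted terms do not affect operator norms. The phase $\phi=\tilde\Psi(t,\vartheta x,\vartheta y)/(\beta_1\vartheta^2)$ satisfies \eqref{phase} with $\l=|\beta_1|\vartheta^2R$. Apply \eqref{U}, after complex conjugation if necessary.
\end{proof}

By \cite[Theorem 1.2]{GHI}, \eqref{U} holds for positive-definite H\"ormander phases if $q\ge2\frac{3d+1}{3d-3}$ and $d$ is odd, or $q\ge2\frac{3d+2}{3d-2}$ and $d$ is even. The proof there gives uniform constants for phases that are close to $\phi_0$ together with sufficiently many derivatives. This proves the first assertion of Theorem \ref{osc}.

For the rest of this section we assume \eqref{Rd} and set $q=2+2/m$.

\subsection{An estimate for the Schr\"odinger equation}
We need two known consequences of \eqref{Rd}. The first is the Kakeya inequality (\cite{Bo}, \cite[Chapter 10]{W}). For tubes $T_j$ of length about $1$ and radius $s$ with $s$-separated directions, and for $c_j\ge0$,
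\begin{equation}\label{kakeya}
\int\Bigl(\sum c_j\one_{T_j}\Bigr)^{q/2}\le c_\ve s^{-\ve}\sum s^mc_j^{q/2}.
\end{equation}
The second is due to Carbery \cite{Ca} and Rogers \cite{Ro}. If $\hat f$ is supported in $|\xi|\le M$, then
\begin{equation}\label{LS}
\|e^{it\Delta/2}f\|_{L^q([-1,1]\times\RR^m)}\lessapprox\|f\|_q.
\end{equation}

We recall why \eqref{LS} holds. Parabolic rescaling of a cap of radius $\Lambda^{-10d}$ costs nothing at the exponent $q$. Thus \eqref{Rd} bounds $g\mapsto\int_{|y|\le\Lambda}e^{i(\la\xi,y\ra+\tau|y|^2/2)}g\,dy$ from $L^q$ to $L^q(|\xi|,|\tau|\le\Lambda)$ by $c_\ve\Lambda^\ve$. The frequency-truncated Schr\"odinger kernel decays rapidly for $|x|\ge cM$, and has bounded $L^1$ norm for $|t|\le M^{-2}$. So we may localize to cubes of side $cM$ and to $|t|\ge M^{-2}$. There, use the kernel $ct^{-m/2}e^{i|x-y|^2/2t}$ and substitute $(\xi,\tau)=(-x/t,1/t)$. The resulting weight is $|t|^{m+2-mq/2}=|t|\le1$.

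Choose a Schwartz function $\vi$ with $\hat\vi$ supported in $[-1,1]^m$ and $\sum_{v\in\ZZ^m}|\hat\vi(\cdot-v)|^2=1$. The functions $\vi_z(x)=e^{i\la v,x\ra}\vi(x-a)$, $z=(a,v)\in\ZZ^{2m}$, form a Parseval frame. The wave packet $u_z(t)=e^{it\Delta/2}\vi_z$ has Fourier support in $v+[-1,1]^m$, and
\begin{equation}\label{packet}
|u_z(t,x)|\le c_N(1+|x-a-tv|)^{-N},\qquad0\le t\le1.
\end{equation}
For a set $\CW$ of pairs with $|a|,|v|\le cM$ and a small $\ve>0$, put
$$
n_j(t,x)=\#\{z\in\CW:|x-a-tv|\le jM^\ve\}.
$$
We use the refined decoupling theorem \cite[Theorem 4.2]{GIOW}, which is valid for exponents between $2$ and $2+4/m$. After the scaling $(t,x)\mapsto(M^2t,Mx)$, it says that for $|b_z|\sim1$ and $K\ge1$,
\begin{equation}\label{RD}
\int_{\{0\le t\le1,\ n_2\le K\}}\Bigl|\sum_{z\in\CW}b_zu_z\Bigr|^q\le c_\ve M^{O(\ve)}K^{q/2-1}\#\CW.
\end{equation}

The next proposition replaces $\|f\|_q$ in \eqref{LS} by a smaller norm. Put
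$$
\|f\|_{q,\rho}=\Bigl\|\Bigl(\rho^{-m}\int_{|x'-x|\le\rho}|f(x')|^2dx'\Bigr)^{1/2}\Bigr\|_q.
$$
For functions of $(t,x)$, the outer norm is taken in both variables. The idea of combining \eqref{RD} with a bound on the overlap of tubes is borrowed from Wang and Wu \cite{WW}.

\begin{prop}\label{strong}
If $\hat f$ is supported in $|\xi|\le M$, then
$$\|e^{it\Delta/2}f\|_{L^q([0,1]\times\RR^m)}\lessapprox\|f\|_{q,1}.$$
\end{prop}

\begin{proof}
Let $C(M)$ be the least constant such that
$$
\Bigl\|\sum_{|v|\le M}b_zu_z\Bigr\|_{L^q([0,1]\times\RR^m)}\le C(M)\|b\|_{\ell^q_a\ell^2_v}.
$$
By \eqref{packet}, $\beta=\limsup\log C(M)/\log M$ is finite. Parseval's identity for Fourier series gives $\sum_v|\la f,\vi_{a,v}\ra|^2\le c\int|f|^2(1+|x-a|)^{-m-1}dx$. It is therefore enough to show that $\beta\le0$.

\emph{Step 1: reductions.} By \eqref{packet}, we may restrict $a$ to a cube of side $M$, which we translate to the origin. Coefficients smaller than $M^{-10m}\max|b_z|$ are handled by the triangle inequality. Split the others into $O(\log^2M)$ classes and normalize. We may then assume that $u=\sum_{z\in\CW}b_zu_z$ with $|b_z|\sim1$, and that each $a$ occurring in $\CW$ occurs between $\nu$ and $2\nu$ times. Since $q/2-1=1/m$,
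$$
\|b\|^q_{\ell^q\ell^2}\sim I:=\nu^{1/m}\#\CW.
$$

\emph{Step 2: overlap.} Choose a Schwartz function $\psi$ with compact Fourier support such that $|e^{it\Delta/2}\psi(x)|\ge1$ for $|t|,|x|\le1$. Apply \eqref{LS} to $\sum_\CW\pm e^{i\la v,x\ra}\psi(x-a)$ and average over the signs. Khintchine's inequality, and a covering of a ball of radius $3M^\ve$ by unit balls, give
\begin{equation}\label{overlap}
\int_0^1\!\!\int n_3^{q/2}\,dx\,dt\le cM^{O(\ve)}I.
\end{equation}

\emph{Step 3: a good time.} Fix $\theta>0$. Put $K=M^{m\theta}\nu$ and $Z_t=\{x:n_3(t,x)>K\}$. Let $\chi_t=\one_{Z_t}*\psi_0$, where $\psi_0\ge0$ is a Schwartz function of integral $1$ with Fourier support in the unit ball. Split
$$
u(t)=g_t+g_t',\qquad g_t=(1-\chi_t)u(t),\qquad g_t'=\chi_tu(t).
$$
If $n_2(t,x)>K$, then $Z_t$ contains the ball of radius $M^\ve$ about $x$, so $1-\chi_t(x)=O(M^{-N})$. By \eqref{RD},
$$
\int_0^1\|g_t\|_q^q\,dt\le cM^{\theta+O(\ve)}I.
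$$
The function $\chi_tu_z(t)$ has Fourier support in $v+[-2,2]^m$. Use orthogonality in $v$, and then \eqref{packet} with the Cauchy--Schwarz inequality in $a$. This gives
$$
\|g_t'\|_2^2\le c\sum_{z\in\CW}\int\chi_t(x)(1+|x-a-tv|)^{-N'}dx\le c\int_{Z_t}n_3\,dx+cM^{-N}
$$
for large $N'$. On $Z_t$ we have $n_3\le K^{-1/m}n_3^{q/2}$, so \eqref{overlap} bounds the integral in $t$ by $cM^{-\theta+O(\ve)}\#\CW$. Hence there is $t_0\in[0,1]$ with
\begin{equation}\label{good}
\|g_{t_0}\|_q^q\le cM^{\theta+O(\ve)}I,\qquad\|g_{t_0}'\|_2^2\le cM^{-\theta+O(\ve)}\#\CW.
\end{equation}

\emph{Step 4: recursion.} We have
$$
u(t)=e^{i(t-t_0)\Delta/2}g_{t_0}+\sum_zb_z'u_z(t),\qquad b_z'=\la g_{t_0}',u_z(t_0)\ra.
$$
The first term is controlled by \eqref{LS} and \eqref{good}. For the second, the entry $\la\chi_{t_0}u_{z'}(t_0),u_z(t_0)\ra$ vanishes unless $|v-v'|\le c$, and is then $O((1+|a-a'|)^{-N})$. Thus $\|b'\|_{\ell^\infty\ell^2}^2\le c\nu$, and $b'$ is supported in $|v|\le2M$ for large $M$. Also $\|b'\|_{\ell^2}=\|g_{t_0}'\|_2$. Therefore
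$$
\|b'\|_{\ell^q\ell^2}^q\le c\nu^{1/m}\|g_{t_0}'\|_2^2\le cM^{-\theta+O(\ve)}I.
$$
We have proved that $C(M)\le c_{\ve,\theta}M^{O(\ve)}\bigl(M^{\theta/q}+M^{-\theta/q}C(2M)\bigr)$. Letting $\ve\to0$ gives $\beta\le\max\{\theta/q,\beta-\theta/q\}$. Hence $\beta\le\theta/q$ for every $\theta>0$.
\end{proof}

\begin{cor}\label{duhamel}
Let $P=i\partial_t+\frac1{2\l}\Delta_x$ and $\l^{-1}\le\rho\le1$. If $V(t,x)$ is an $\ell^2$-valued Schwartz function with spatial frequencies $O(\l)$, then
$$
\|V\|_q\lessapprox\|V\|_{q,\rho}+\l\rho^2\|PV\|_{q,\rho}.
$$
\end{cor}

\begin{proof}
Proposition \ref{strong} extends to $\ell^2$-valued functions by the Khintchine--Kahane inequality. Rescale $x$ by $\rho$ and $t$ by $\l\rho^2$, so that $\l\rho^2P$ becomes $P_1=i\partial_t+\Delta/2$. Duhamel's formula gives
$$
\|V\|_{L^q([t_0,t_0+1]\times\RR^m)}\lessapprox\|V(t_0)\|_{q,1}+\int_{t_0}^{t_0+1}\|P_1V(t)\|_{q,1}dt.
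$$
Take the $L^q$ norm in $t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{osc}}
It remains to prove \eqref{U}, where now $d/q=m/2$. We compare $\phi$ with $\phi_0$ over short ranges of scales, in the spirit of \cite{PS}. For dyadic $s\le1$, divide $[-1,1]^m$ into cubes $\tau$ of side $s$ and centre $y_\tau$. Put $f_\tau=f\one_\tau$ and
$$
\mathcal S_s^Af=\Bigl(\sum_\tau|U_Af_\tau|^2\Bigr)^{1/2}.
$$
Both $\Theta=\phi$ and $\Theta=\phi_1$ satisfy the differential equation in \eqref{phase}. For $y,y'\in\tau$ and $y_\theta=y_\tau+\theta(y-y_\tau)$, it follows that
\begin{multline}\label{straight}
(\partial_t+y'\cdot\nabla_x)[\Theta(t,x,y)-\Theta(t,x,y_\tau)]\\
=\int_0^1\bigl((y'-y_\theta)\cdot\nabla_x\bigr)\la\nabla_y\Theta(t,x,y_\theta),y-y_\tau\ra\,d\theta.
\end{multline}
Together with all its $(t,x)$-derivatives, this is $O(s^2)$ for $\phi$ and $O(\l^{-2\eta}s^2)$ for $\phi_1$. We also have
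\begin{equation}\label{sep}
|\nabla_x\phi(t,x,y)-\nabla_x\phi(t,x,y')|\sim|y-y'|,
\end{equation}
and the higher $x$-derivatives of this difference are $O(|y-y'|)$.

\subsubsection{The smallest scale}
Let $s\sim\l^{-1/2}$, and put
$$
F_\tau(t,z)=e^{-i\l\phi(t,z+ty_\tau,y_\tau)}U_Af_\tau(t,z+ty_\tau).
$$
By \eqref{straight} with $y'=y_\tau$, each $\partial_t^j(s\partial_z)^kF_\tau$ has the same form with another amplitude. Its $L^2$ norm is at most $c\l^{-m/2}\|f_\tau\|_2$. Indeed, by \eqref{sep} and integration by parts, the kernel of $U_A^*U_A$ is $O((1+\l|y-y'|)^{-N})$.

Apply Sobolev's inequality on $[-1,1]\times J$, where $J$ runs over a grid of cubes of side $s$. With $c_{\tau,J}=\sup_{[-1,1]\times J}|F_\tau|^2$, we obtain
$$
c_\tau:=\sum_Jc_{\tau,J}\le c\,\l^{-m}s^{-m}\|f_\tau\|_2^2.
$$
Let $T_{\tau,J}=\{|t|\le1,\ x-ty_\tau\in J\}$. Then $(\mathcal S_s^Af)^2\le\sum c_{\tau,J}\one_{T_{\tau,J}}$. This sum is a convex combination of sums $\sum_\tau c_\tau\one_{T_{\tau,J(\tau)}}$ with one tube in each direction. By \eqref{kakeya} and H\"older's inequality,
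\begin{equation}\label{base}
\|\mathcal S_s^Af\|_q\lessapprox\l^{-m/2}\|f\|_q.
\end{equation}

\subsubsection{Passage between scales}
Let $\l^{-1/2}\le s'\le s\le\l^\eta s'$. We claim that for some amplitude $A'$,
\begin{equation}\label{step}
\|\mathcal S_s^Af\|_q\lessapprox\|\mathcal S_{s'}^Af\|_q+\|\mathcal S_{s'}^{A'}f\|_q+\l^{-N}\|f\|_q.
\end{equation}
For $\tau$ of side $s$, put $V_\tau=e^{-i\l\phi_1(t,x,y_\tau)}U_Af_\tau$. Its phase is $\psi=\phi_0+\phi_2$, where $\phi_2=\phi_1(t,x,y)-\phi_1(t,x,y_\tau)$. We compute
$$
e^{-i\l\psi}P(e^{i\l\psi}A)=-\l\bigl(\psi_t+\tfrac12|\nabla_x\psi|^2\bigr)A+i\bigl(A_t+\nabla_x\psi\cdot\nabla_xA+\tfrac12A\Delta_x\psi\bigr)+\tfrac1{2\l}\Delta_xA.
$$
By \eqref{straight} with $y'=y$,
$$
\psi_t+\tfrac12|\nabla_x\psi|^2=(\partial_t+y\cdot\nabla_x)\phi_2+\tfrac12|\nabla_x\phi_2|^2=O(\l^{-2\eta}s^2),
$$
with all $(t,x)$-derivatives. Amplitudes need no regularity in $y$, so a single amplitude $A'$ gives, for all $\tau$,
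$$
PV_\tau=(1+\l^{1-2\eta}s^2)e^{-i\l\phi_1(t,x,y_\tau)}U_{A'}f_\tau.
$$

Put $\rho=1/(\l s')$. Then $\l\rho^2(1+\l^{1-2\eta}s^2)\le2$. A smooth cutoff to spatial frequencies $O(\l)$ changes $V=(V_\tau)$ by $O(\l^{-N}\|f\|_q)$ in $L^q$. It commutes with $P$ and is bounded for $\|\cdot\|_{q,\rho}$. Corollary \ref{duhamel} therefore gives
$$
\|\mathcal S_s^Af\|_q\lessapprox\|\mathcal S_s^Af\|_{q,\rho}+\|\mathcal S_s^{A'}f\|_{q,\rho}+\l^{-N}\|f\|_q.
$$

Majorize the average in $\|\cdot\|_{q,\rho}$ by a smooth bump at scale $\rho$, and split each $\tau$ into cubes of side $s'$. By \eqref{sep} and integration by parts in $x$, two cubes at distance at least $\l^\ve s'=\l^\ve/(\l\rho)$ contribute $O(\l^{-N}\|f\|_q^2)$ to the average. The other pairs cost a factor $c\l^{m\ve}$ by the Cauchy--Schwarz inequality. Averaging is bounded on $L^{q/2}$, and \eqref{step} follows.

Finally, $|U_Af|\le c\,\mathcal S_1^Af$. After $O(1/\eta)$ applications of \eqref{step} we reach \eqref{base}. This proves \eqref{U}, and with it Theorem \ref{osc}. \qed

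\section{Boundedness of Ces\`aro means}

Until Theorem \ref{transfer} is proved, we assume \eqref{CS} and let $p\ge2$ satisfy \eqref{range}. Put
$$
\alpha=\tfrac12-\tfrac1p,\qquad \ell_v(x)=|\la x,v\ra|+\mu^{-1},\qquad H=\prod_{v\in\CR_+}\ell_v^{-2\alpha\k_v},\qquad B_0=r^dR^{-\frac{d-1}2}.
$$
Norms without the subscript $\k$ are unweighted.

\subsection{Weighted estimates of $T$}

\begin{lem}\label{L2}
We have $\|T\|_{2\to2}\le cB_0$. For every unit vector $v$,
$$\|\ell_v^{-1/2}Tf\|_2\le cB_0\log(2R)\|\ell_v^{-1/2}f\|_2.$$
\end{lem}

\begin{proof}
\emph{Step 1: the multiplier.} Let $Q_j$ be the Gegenbauer polynomial of index $\frac{d-1}2$ with $Q_j(1)=1$. The eigenvalue of $T$ on spherical harmonics of degree $j$ is
$$
m_j[a]=c\int_0^\pi e^{-i\mu\theta}a(\theta/r)Q_j(\cos\theta)\sin^{d-1}\theta\,d\theta.
$$
By \eqref{jacobi} and the formula \cite[(4.5.4)]{Sz} for $Q_j-Q_{j+1}$,
$$
|m_j|+r^{-1}|m_j-m_{j+1}|\le c\,r^d(1+jr)^{-\frac{d-1}2}.
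$$
Applying $\frac r\mu(\Delta_{S^d}+\mu^2)$ to the kernel of $T$ produces another kernel of the form \eqref{T}. With $\theta_j=\frac r\mu(\mu^2-j(j+d-1))$, we therefore have $m_j[a]=(1+\theta_j^2)^{-N}m_j[a_N]$ for some uniformly smooth $a_N$. Moreover,
$$
1+|\theta_j|\ge c(1+r|j-\mu|),\qquad|\theta_{j+1}-\theta_j|\le cr(1+\min\{|\theta_j|,|\theta_{j+1}|\}).
$$
Consequently
$$
\sum_j|m_j-m_{j+1}|\le c\sum_jr^{d+1}(1+jr)^{-\frac{d-1}2}(1+r|j-\mu|)^{-2N}\le cB_0.
$$
Thus $T=\sum_j(m_j-m_{j+1})S_j$, where $S_j$ are the ordinary partial sum operators, and $\|T\|_{2\to2}\le cB_0$.

\emph{Step 2: partial sums.} Put $t=\la x,v\ra$, $Z_0=\{\mu|t|\le1\}$ and $Z_i=\{2^{i-1}<\mu|t|\le2^i\}$. We claim that
\begin{equation}\label{block}
\|\one_{Z_i}S_n\one_{Z_j}\|_{2\to2}\le c\,2^{-|i-j|/2}.
\end{equation}
Expand in spherical harmonics of degree $l$ on $S^{d-1}\subset v^\perp$, and put $b=l+\frac{d-2}2$. Let $p_k$ be the orthonormal polynomials for $(1-t^2)^b$, and $\vi_k=(1-t^2)^{b/2}p_k$. On the component $l\le n$, $S_n$ acts in $L^2(dt)$ with kernel
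$$
a_k\frac{\vi_{k+1}(t)\vi_k(t')-\vi_k(t)\vi_{k+1}(t')}{t-t'},\qquad k=n-l,
$$
where
$$
a_k^2=\frac{(k+1)(k+2b+1)}{(2k+2b+1)(2k+2b+3)}\le\tau_k^2:=\frac{k+1}{k+b+1}\le\tau_{k+1}^2.
$$
It suffices to prove, uniformly in $k$ and $b$, that
\begin{equation}\label{mass}
\int_{|t|\le\rho}\vi_k^2\,dt\le c\rho/\tau_k,\qquad\rho>0.
\end{equation}
Indeed, for $j\ge i+2$ we have $|t-t'|\ge2^{j-2}/\mu$ on $Z_i\times Z_j$. Then \eqref{mass} bounds the Hilbert--Schmidt norm of the block by $c2^{(i-j)/2}$.

Put $\nu=k+b$. If $\nu=0$, then \eqref{mass} is trivial. Otherwise $\nu\ge\frac12$. With a dot denoting $(1-t^2)\frac d{dt}$, the Legendre equation reads
$$
\ddot\vi_k+Q\vi_k=0,\qquad Q=\nu(\nu+1)(1-t^2)-b^2.
$$
Here $Q(0)\ge\nu(\nu+1)\tau_k^2$. Hence $Q\sim Q(0)$ on $I=[-\tau_k/2,\tau_k/2]$, and $Q(0)|I|^2\ge\frac13$.

The energy $\mathcal E=\vi_k^2+\dot\vi_k^2/Q$ satisfies $|\dot{\mathcal E}|\le\mathcal E|\dot Q|/Q$, so its values on $I$ are comparable. The inequality $\|\dot\vi\|^2\le c(\|\vi\|\|\ddot\vi\|+|I|^{-2}\|\vi\|^2)$ in $L^2(I)$ gives $\int_I\mathcal E\le c\int_I\vi_k^2\le c$. Thus $\vi_k^2\le c/\tau_k$ on $I$. This proves \eqref{mass} for $\rho\le\tau_k/2$, and for larger $\rho$ it is trivial.

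\emph{Step 3.} By Step 1 and \eqref{block}, every block $\one_{Z_i}\ell_v^{-1/2}T\ell_v^{1/2}\one_{Z_j}$ has norm at most $cB_0$. The block vanishes unless $|i-j|\le1$ or $2^{\max\{i,j\}}\le8R$. Schur's test completes the proof.
\end{proof}

\begin{prop}\label{weighted}
$\|H\,Tf\|_p\lessapprox B_0R^{\d_\k(p)}\|Hf\|_p$.
\end{prop}

\begin{proof}
Fix $x_0\in S^d$, and define $H'$ like $H$, using only the roots orthogonal to $x_0$. Their multiplicities add up to at most $\gamma_\k$. We have $H\le cH'$ near $x_0$ and $H'\le cH$ everywhere. By compactness it is enough to prove the estimate with $H'$ in place of $H$.

Let first $p=\infty$. On the support of the kernel, $\ell_v(y)\le(1+2R)\ell_v(x)$. The norm is thus at most $cr^dR^{\gamma_\k}=cB_0R^{\sigma_\k}$, as required.

Next let $\alpha=\alpha_0$. We interpolate with change of measure between three kinds of estimates:
\begin{itemize}
\item estimate \eqref{CS}, with parameter $\theta=\frac{2q}{q-2}\alpha_0=1-4\gamma_\k\alpha_0$;
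\item the weighted estimate of Lemma \ref{L2} for each positive root $v\perp x_0$, with parameter $4\alpha_0\k_v$;
\item the unweighted $L^2$ estimate, with the remaining parameter, which is nonnegative.
\end{itemize}
The resulting exponent is $p$ and the resulting weight is $H'$. The norm is $\lessapprox B_0$ times $R$ to the power
$$
\theta\Bigl(\frac{d-1}2-\frac dq\Bigr)=d\alpha_0-\frac\theta2=(2\sigma_\k+1)\alpha_0-\frac12.
$$
This is nonnegative because $q\ge\frac{2d}{d-1}$, so it equals $\d_\k(p)$. One more interpolation covers $\alpha_0<\alpha<\frac12$.
\end{proof}

\subsection{Estimate of a dyadic piece}

\begin{prop}\label{piece}
Let $g(\cos\theta)=e^{\pm i\mu\theta}a(\theta/r)$, with $\mu,r,a$ as in \eqref{T} and $a$ supported in $[0.7,1.7]$. Then
$$
\|(f*_\k g)\one_{X_\mu}\|_{\k,p}\lessapprox r^{2\l_\k+1}R^{\d_\k(p)-\l_\k}\|f\|_{\k,p}.
$$
\end{prop}

\begin{proof}
By conjugation we may take the minus sign. Let $K(x,y)=V_\k[g(\la\cdot,y\ra)](x)$. The support property of $\nu_x$ shows that $K(x,y)=0$ unless $d(wx,y)\le2r$ for some $w\in G$.

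\emph{Step 1: Fourier representation.} Extend $g$ by zero. Put $\psi(s)=r^{-1}\arccos(1+r^2s)$ and
$$
F(s)=g(1+r^2s)=e^{-iR\psi(s)}a(\psi(s)).
$$
On $I=\psi^{-1}([\frac12,2])$, the function $\psi$ is uniformly smooth and $-\psi'\sim1$. Fix $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on a neighbourhood of all values of $-\psi'$ on $I$. By integration by parts, every moment of $F$ and every Schwartz seminorm of $(1-\zeta(\tau/R))\hat F(\tau)$ is $O(R^{-N})$.

Subtract from $F$ a combination of fixed functions in $C_c^\infty(0,1)$, with coefficients $O(R^{-N})$, so that the result $\tilde F$ has vanishing moments up to order $\lceil|\k|\rceil$. This changes $g$ only on $(1,\infty)$, so $K$ is unchanged. Fourier inversion gives
$$
h_\k(x)h_\k(y)K(x,y)=\frac{r^{2|\k|}}{2\pi}\int\widehat{\tilde F}(\tau)e^{-i\tau/r^2}|\tau|^{-|\k|}\Phi(\tau x/r^2,y)\,d\tau.
$$
By construction,
$$
\bigl|\widehat{\tilde F}(\tau)-\zeta(\tau/R)\hat F(\tau)\bigr|\le cR^{-N}|\tau|^{|\k|}(1+|\tau|)^{-2}.
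$$
By Lemma \ref{uniform}, we may replace $\widehat{\tilde F}$ by $\zeta(\tau/R)\hat F$ with an error $O(r^{2|\k|}R^{-N})$.

\emph{Step 2: separation of variables.} Cover the part of $S^d$ in each chamber by boxes $Q=L([1,2]^l\times[-c,c]^{d+1-l})$. Here $L$ is as in Proposition \ref{box}, with $L_1,\dots,L_l$ dyadic and the other $L_i$ equal to $1$. Let $x=Lz\in Q$, $\tau=Rt$ and $t\in\operatorname{supp}\zeta$. That proposition, applied to $Rr^{-2}L$, gives
$$
\Phi(\tau x/r^2,y)=\sum_{w\in G}e^{i\tau\la x,wy\ra/r^2}b_w(tz,y).
$$
Expand $b_w(tz,y)$, times a fixed cutoff, in a Fourier series in $(t,z)$:
$$
b_w(tz,y)=\sum_{k\in\ZZ^{d+2}}e^{ick_0t}e_k(x)c_{w,k}(y),\qquad|e_k|=1,\quad|c_{w,k}|\le c_N(1+|k|)^{-N}.
$$
Put $\zeta_k(t)=\zeta(t)t^{-|\k|}e^{ick_0t}$. The integral in $\tau$ then produces the functions
$$
F_k(s)=\frac1{2\pi}\int\zeta_k(\tau/R)\hat F(\tau)e^{i\tau s}d\tau=\int\check\zeta_k(u)F(s-u/R)\,du,
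$$
evaluated at $s=(\la x,wy\ra-1)/r^2$.

Off $\psi^{-1}([0.6,1.8])$, $F_k$ is $O(R^{-N})$. If $s$ and $s-u/R$ lie in $I$, all $s$-derivatives of $R(\psi(s)-\psi(s-u/R))$ are $O(|u|)$. Hence $e^{iR\psi}F_k$ is uniformly smooth on $I$. In both statements the bounds grow at most polynomially in $k$. We conclude that for $x\in Q\cap S^d$ and $y\in S^d$,
\begin{equation}\label{expansion}
h_\k(x)h_\k(y)K(x,y)=\Bigl(\frac{r^2}R\Bigr)^{|\k|}\Bigl[\sum_{w,k}e_k(x)T_k(x,wy)c_{w,k}(y)+O(R^{-N})\Bigr].
\end{equation}
Here $T_k$ is a kernel of the form \eqref{T}, and each derivative of its amplitude grows at most polynomially in $k$.

\emph{Step 3: summation.} Put $f_0=h_\k f$. Since $h_\k^{2/p}=h_\k^{1-2\alpha}$, we have $\|Hf_0\|_p\le c\|f\|_{\k,p}$. On $X_\mu$ we also have $h_\k^{2/p}\le cHh_\k$.

Cover $S^d$ with bounded overlap by caps $B$ of radius $r$. Let $B^*$ be the $2r$-neighbourhood of the orbit $GB$. For $x\in B$ we may replace $f_0$ by $f_0\one_{B^*}$. The weight $H$ is $G$-invariant, so Proposition \ref{weighted} applies to each term of \eqref{expansion}, and the resulting series converges. The error term is harmless, because $B^*$ has measure $O(r^d)$ and $H(x)\le cR^{|\k|}H(y)$ on $B\times B^*$. Thus
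$$
\|(f*_\k g)\one_{X_\mu\cap B\cap Q}\|_{\k,p}\lessapprox(r^2/R)^{|\k|}B_0R^{\d_\k(p)}\|Hf_0\one_{B^*}\|_p.
$$
On $B\cap X_\mu$, each $|\la x,v\ra|$ is at least $c_0r/R$ and varies by at most $2r$. So only $O(\log^{d+1}(2R))$ boxes meet this set. The sets $B^*$ have bounded overlap, and $(r^2/R)^{|\k|}B_0=r^{2\l_\k+1}R^{-\l_\k}$. Summing over $Q$ and $B$ finishes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{transfer} and \ref{main}}

\begin{prop}\label{jacobiop}
If $\d>\d_\k(p)$ and $-\frac12\le a,b\le\l_\k+\frac12+\d$, then
$$
n^{\l_\k+\frac12-\d}\|f*_\k P_n^{(a,b)}\|_{\k,p}\le c\|f\|_{\k,p}.
$$
\end{prop}

\begin{proof}
Put $\mu=n+\frac{a+b+1}2$. The convolution is a polynomial of degree at most $n$. By Lemma \ref{remez} it suffices to estimate it on $X_\mu\supset X_n$.

Choose a smooth $\chi$, vanishing on $[1.7,\infty)$, with $\chi(\theta)+\chi(\pi-\theta)=1$. Split $P_n^{(a,b)}(\cos\theta)$ accordingly. Replacing $f(y)$ by $f(-y)$ and interchanging $a$ and $b$ reduces the second part to the first. Let $r_0$ be dyadic with $1\le nr_0<2$, and write
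$$
\chi(\theta)=\chi(\theta/r_0)+\sum_{r_0<r\le1,\ r\text{ dyadic}}[\chi(\theta/r)-\chi(2\theta/r)].
$$
The first term gives a bounded operator by \eqref{jacobi} and \eqref{young}.

For the other terms, put $Y(\theta)=\sqrt n(\sin\frac\theta2)^{a+\frac12}(\cos\frac\theta2)^{b+\frac12}P_n^{(a,b)}(\cos\theta)$. By \cite[(4.24.2)]{Sz},
$$
Y''+(\mu^2+V)Y=0,\qquad V=\frac{1-4a^2}{16\sin^2(\theta/2)}+\frac{1-4b^2}{16\cos^2(\theta/2)}.
$$
The functions $u_\pm(t)=(Y\pm Y'/(i\mu))(rt)$ are bounded on $[\frac12,2]$, by \eqref{jacobi} and \cite[(4.21.7)]{Sz}. They satisfy
$$
u_\pm'\mp iRu_\pm=\pm\frac{ir^2V(rt)}{2R}(u_++u_-).
$$
The coefficient is uniformly smooth. By Corollary \ref{split}, $Y(rt)=\sum_\pm e^{\pm iRt}b_\pm(t)$ on $[0.7,1.7]$, with $b_\pm$ uniformly smooth.

The piece of $n^{\l_\k+\frac12-\d}P_n^{(a,b)}$ at scale $r$ is therefore a sum of two functions as in Proposition \ref{piece}, multiplied by
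$$
n^{\l_\k-\d}r^{-a-\frac12}\le c\,r^{-2\l_\k-1}R^{\l_\k-\d}.
$$
It contributes at most $c_\ve R^{\d_\k(p)-\d+\ve}\|f\|_{\k,p}$. For small $\ve$, the sum over $r$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
By duality we may assume $p\ge2$. Use Lemma \ref{LX} with $\beta=\l_\k-\frac12$. Proposition \ref{jacobiop}, with $\d+j$ in place of $\d$, bounds the $j$th term, and \eqref{young} bounds the remainder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{osc} and \ref{transfer} give \eqref{bounded} in the range \eqref{new}. Under \eqref{Rd} they give it for
$$
|\tfrac1p-\tfrac12|\ge\frac1{4\gamma_\k+2d}=\frac1{4\sigma_\k+2}.
$$
At the two exponents where equality holds, $\d_\k(p)=0$. The Riesz--Thorin theorem then gives \eqref{bounded} for all $p$ between them and all $\d>0$. Convergence follows because polynomials are dense.
\end{proof}

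\subsection{Proof of Theorem \ref{necessary}}
We adapt the rescaling argument of \cite{KST}. Fix $x_0\in S^d$. Then $\CR'=\CR\cap x_0^\perp$ is a root system in $x_0^\perp\cong\RR^d$. Let $h_\k'$ be its weight and $-\mathcal L$ its Dunkl Laplacian, and put $\mathbf N=d+2\sum_{v\in\CR_+'}\k_v$.

\begin{lem}\label{blowup}
If \eqref{bounded} holds for some $\d\ge0$ and $1\le p\le2$, then $(1-\sqrt{\mathcal L})_+^\d$ is bounded on $L^p(h_\k'^2;\RR^d)$.
\end{lem}

\begin{proof}
Let $x'$ be the projection of $x$ onto $x_0^\perp$. Put $J_nf(x)=n^{\mathbf N/2}f(nx')$ on a small fixed cap about $x_0$, and $J_nf=0$ elsewhere on $S^d$. The maps $J_n$ are uniformly bounded between the weighted $L^2$ spaces. With weighted norms and inner products throughout,
\begin{equation}\label{J}
\la J_nf,J_ng\ra\to c'\la f,g\ra\quad(c'>0),\qquad\|J_nf\|_{\k,p}\|J_ng\|_{\k,p'}\le c\|f\|_p\|g\|_{p'}.
\end{equation}
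Put $\mathcal L_n=-n^{-2}\Delta_{h,0}$, where
$$
\Delta_{h,0}F=\Delta_{S^d}F+\sum_{v\in\CR_+}\k_v\Bigl(\frac{2\la\nabla_{S^d}F,v\ra}{\la x,v\ra}-\frac{F-F\circ\sigma_v}{\la x,v\ra^2}\Bigr).
$$
For $f\in C_c^\infty$, this formula shows that $\mathcal L_nJ_nf-J_n\mathcal Lf$ is $O(n^{\mathbf N/2-1})$. It is supported within $O(1/n)$ of $Gx_0$, on a set of weighted measure $O(n^{-\mathbf N})$. It therefore tends to $0$ in $L^2$.

Since $(1+\mathcal L)C_c^\infty$ is dense in $L^2$, it follows that $\psi(\mathcal L_n)J_n-J_n\psi(\mathcal L)\to0$ strongly for $\psi(t)=(1+t)^{-1}$. The functions $\psi$ with this property form a closed algebra. By the Stone--Weierstrass theorem, it contains $C_0[0,\infty)$.

For $\d>0$, the multipliers of $S_n^\d$ and $(1-\sqrt{\mathcal L_n})_+^\d$ differ by $o(1)$ uniformly. Hence
\begin{equation}\label{limit}
\|S_n^\d(h_\k^2;J_nf)-J_n(1-\sqrt{\mathcal L})_+^\d f\|_{\k,2}\to0.
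\end{equation}
For $\d=0$, the same follows by enclosing the multiplier between two continuous functions that differ only near $1$, since $\mathcal L$ has no eigenvalues. Now pair \eqref{limit} with $J_ng$ and use \eqref{J}.
\end{proof}

By duality and the uniform boundedness principle, it suffices to show that \eqref{bounded} with $1\le p<2$ forces $\d>\d_\k(p)$.

First take $x_0$ on no reflecting hyperplane. Then $\mathcal L=-\Delta$, and Fefferman's theorem \cite{F} on the ball multiplier excludes $\d=0$.

Next take $x_0$ attaining $\gamma_\k$, so that $\mathbf N=2\sigma_\k+1$. Let $f$ be the radial Schwartz function whose Dunkl transform is $(1+|\zeta|)^\d\psi(|\zeta|)$, where $\psi\in C_c^\infty(0,\infty)$ equals $1$ near $1$. Up to a Schwartz function, $(1-\sqrt{\mathcal L})_+^\d f$ is the Bessel kernel $c|x|^{-\mathbf N/2-\d}J_{\mathbf N/2+\d}(|x|)$. This lies in $L^p(h_\k'^2)$ only if $p(\frac{\mathbf N+1}2+\d)>\mathbf N$, that is, only if $\d>\mathbf N(\frac1p-\frac12)-\frac12$. \qed

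\begin{rem}\label{converse}
Suppose that \eqref{bounded} holds for $\k=0$, all $p$ and all $\d>\d_0(p)$. Lemma \ref{blowup} then gives the Bochner--Riesz conjecture in $\RR^d$, which implies \eqref{Rd} by Tao's theorem \cite{T}. Thus the validity of \eqref{bounded} on $S^d$ for all weights \eqref{weight}, all $p$ and all $\d>\d_\k(p)$ is equivalent to \eqref{Rd}.
\end{rem}

\section{Proof of the theorem on the ball and on the simplex}

\subsection{Convergence}
For the ball, apply Theorem \ref{main} to the lifted function.

For the simplex, insert Lemma \ref{LX} with $\beta=-\frac12$ into \eqref{simplex}. The remainder $\rho_n(2t^2-1)$ is handled by \eqref{young}. By \cite[(4.1.5)]{Sz},
$$
P_n^{(a,-1/2)}(2t^2-1)=c_nP_{2n}^{(a,a)}(t),\qquad c_n\sim1.
$$
Proposition \ref{jacobiop}, with $\d+j$ in place of $\d$ and $a=b=\l_\k+\frac12+\d+j$, therefore bounds the other terms. Duality and interpolation finish the proof as on the sphere.

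\subsection{Divergence}
Relation \eqref{limit} also holds for the operators \eqref{simplex}, with $J_{2n}$ in place of $J_n$. Let $G_0$ be the group of sign changes under which the lifted functions are invariant. In the proof of Lemma \ref{blowup}, apply the means to $\sum_{w\in G_0}(J_nf)\circ w$ and pair with $J_ng$.

The means commute with $G_0$. By \eqref{limit}, the terms with $wx_0\ne x_0$ tend to zero. The remaining terms coincide in both cases used in the proof of Theorem \ref{necessary}: in the first the stabilizer of $x_0$ is trivial, and in the second $f$ is radial. Both necessary conditions follow, and Theorem \ref{BT} is proved. \qed

\end{document}
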